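\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,bbm}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\crem}{\mathrm{Crem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Homeomorphisms of Bergman complexes and Cremona maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the homeomorphisms between Bergman complexes of arbitrary simple matroids up to isotopy. Each of them is isotopic to a linear map, which is built from matroid isomorphisms, generalized Cremona maps and dualities of projective geometries. As a consequence, the theorem of Rettenmayr and Werner on Coxeter arrangement matroids holds without any linearity assumption. It extends to every matroid whose contractions by flats of rank at most two are connected, projective geometries being the only exceptions.
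\end{abstract}

\maketitle
\centerline{MSC(2020): 14T20, 52B40, 14E07, 05E45}

\section{Introduction}

This paper studies how much of a matroid is remembered by the topology of its Bergman complex. The Bergman complex $\Delta(M)$ is the link of the origin in the Bergman fan $B(M)$. It is homeomorphic to the order complex of the proper part of the lattice of flats \cite{ak}, so up to homotopy it is a wedge of spheres. Its homeomorphism type turns out to be much more rigid.

Shaw and Werner \cite{sw} consider those isomorphisms of coarse Bergman fans $B_c(M)$ which come from isomorphisms of the ambient lattices. We call them \emph{lattice isomorphisms}, and write $\Aut(B_c(M))$ for the group of lattice automorphisms. They introduce combinatorial Cremona maps, and show that these generate $\Aut(B_c(M))$ together with $\Aut(M)$ if $M$ is modularly complemented, or has rank $3$ and is not a parallel connection. Rettenmayr and Werner \cite{rw} prove the same for Coxeter arrangement matroids, where at most one Cremona map is needed, and ask for which other matroids such a statement holds. They also observe that the self-duality of the Fano plane gives a symmetry which is not a lattice isomorphism.

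Without linearity, the automorphisms of the cell complex $\Delta(M)$ were determined for the braid arrangement by Abreu and Pacini \cite{ap}, and they are classical for projective geometries \cite{tits}. We drop both the linearity and the restrictions on the matroid.

\begin{ques}
What are the homeomorphisms between the Bergman complexes of two simple matroids?
\end{ques}

Section \ref{sec:fans} recalls the decomposition of a matroid, along direct sums and parallel connections, into \emph{prime factors}. Modulo its lineality space, $B(M)$ is the product of their Bergman fans. Section \ref{sec:maps} introduces generalized Cremona maps and the linear maps attached to dualities. Our main result says that nothing else occurs.

\begin{thm}\label{main}
Let $M$ and $M'$ be simple matroids. Every homeomorphism $\Delta(M)\to\Delta(M')$ is isotopic to one induced by a linear isomorphism $B(M)\to B(M')$. Modulo lineality spaces, this isomorphism can be chosen as a product of maps $B(M|Q)\to B(M'|Q')$, for a bijection $Q\mapsto Q'$ between the prime factors, each of which is either
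\begin{enumerate}
\item a composition of at most $\rk(Q)-2$ generalized Cremona maps and a matroid isomorphism, or
\item given by a duality between projective geometries.
\end{enumerate}
\end{thm}

Thus two Bergman complexes are homeomorphic if and only if the matroids have the same number of components and their prime factors are related by (1) or (2).

In section \ref{sec:pl} we replace a homeomorphism by a canonical piecewise linear map, whose linearity can be tested in codimension two. Section \ref{sec:rank3} shows that in rank $3$ only dualities of projective planes fail this test. In section \ref{sec:higher} we prove that such a local duality spreads to an entire prime factor. Section \ref{sec:lattice} factors lattice isomorphisms into generalized Cremona maps. In section \ref{sec:cox} we deduce the following statement. It applies to all irreducible Coxeter arrangements of rank at least $3$, and its proof does not use their classification.

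\begin{corintro}[\bf \ref{cor:cox}]
Let $M$ be simple of rank at least $3$ and not a projective geometry. Assume that $M/F$ is connected for all flats $F$ of rank at most $2$. Then the group of isotopy classes of homeomorphisms of $\Delta(M)$ equals $\Aut(B_c(M))$, and is generated by $\Aut(M)$ and at most one combinatorial Cremona map. Every simple matroid with Bergman complex homeomorphic to $\Delta(M)$ is isomorphic to $M$.
\end{corintro}

{\bf Notation:} Flats of rank $1$, $2$, $3$ are points, lines and planes. A line is \emph{long} if it has at least three points. For flats $F\subseteq G$, the interval $[F,G]$ also denotes the simplification of $(M|G)/F$. The nullity $\nu(S)=|S|-\rk(S)$ is a supermodular function.

\section{Matroids, Bergman fans and prime factors}\label{sec:fans}

Let $M$ be a simple matroid of rank $r$ on $E$. We write $x_e$ for the coordinates on $\R^E$ and $v_S$ for the indicator vector of $S\subseteq E$. The affine Bergman fan $\tilde B(M)$ is the union of the \emph{fine cones}, each spanned by $\R\one$ and the vectors $v_F$ for $F$ in a flag of flats. Its image in $\R^E/\R\one$ is $B(M)$, and the ambient lattice is $N_E=\Z^E/\Z\one$. For non-empty $Y\subseteq E$, the coordinate projection maps $\tilde B(M)$ onto $\tilde B(M|Y)$. The fan of a loopless matroid is identified, inside its linear span, with the fan of its simplification.

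Let $M_w$ be the matroid of $w$-maximal bases. If $w$ is interior to the fine cone of a flag $\emptyset=F_0\subsetneq\dots\subsetneq F_k=E$, then $M_w=\bigoplus_i (M|F_i)/F_{i-1}$. The cones $\sigma$ of the coarse structure are the closures of the loci where $M_w$ is a constant matroid $M_\sigma$. From now on, ``cone'' means coarse cone, and the \emph{cells} of $\Delta(M)$ are the links of the cones. We use the following standard facts, see \cite{ak,fs}.
\begin{itemize}
\item The span $\langle\sigma\rangle$ consists of the vectors which are constant on the components of $M_\sigma$. The cone $\sigma$ is a union of fine cones, and it is cut out of its span by inequalities $x_a\geq x_b$. It contains $v_S$ if and only if $|b\cap S|=\rk(S)$ for all bases $b$ of $M_\sigma$.
\item The star of $\sigma$, always taken modulo $\langle\sigma\rangle$, is the product of the coarse fans of the components of $M_\sigma$.
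\item If $M$ is connected, the cones are pointed. The primitive ray generators are the $v_F$ for the non-empty proper flats $F$ with $M|F$ and $M/F$ connected.
\end{itemize}
Maximal cones are \emph{chambers}, and cones of codimension one are \emph{walls}. For a wall $\tau$, exactly one component of $M_\tau$ has rank $2$. It has $m\geq3$ parallel classes, and $\tau$ lies in exactly $m$ chambers.

We call $M$ \emph{prime} if $r\geq 2$ and $M$ and all $M/e$ are connected. For connected $M$, the last condition says that $M$ is not a non-trivial parallel connection \cite[Section 7.1]{ox}. Splitting direct sums and parallel connections repeatedly, and discarding coloops, we obtain flats $Q_1,\dots,Q_m$ with $M|Q_i$ prime. These are the \emph{prime factors} of $M$. In a suitable order, each meets the union of the previous ones in at most one point, and $\nu(E)=\sum\nu(Q_i)$. The coordinate projections identify $B_c(M)$ modulo its lineality space with $\prod B_c(M|Q_i)$, see \cite[Theorem 7.2]{sw}. In particular, every star is lattice isomorphic to the fan of a simple connected matroid.

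If $M$ is prime, the $v_e$ are ray generators and form a spanning circuit of $\R^E/\R\one$. Hence the factors in the above product are the connected components of the vector configuration of ray generators. So linear isomorphisms of coarse fans respect these factors and preserve primeness.

Let $P$ be a flat. We call a component $K$ of $M/P$ \emph{loose} if either $\rk(K)=\rk_{M/P}(K)$, or $\rk(K)=\rk_{M/P}(K)+1$ and $\cl(K)$ meets $P$.

\begin{lemma}\label{loose}
\begin{enumerate}
\item If $P$ is a prime factor of $M$, every component of $M/P$ is loose. In particular, if $P$ is also a hyperplane, then $E\setminus P$ is a point or spans a line meeting $P$.
\item If $M$ is prime and $\rk(P)\geq2$, no component of $M/P$ is loose.
\item If $M$ is connected and $r\geq2$, then $M/e$ is connected for at least two points $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Either $K$ lies in another component of $M$, or it lies in the part attached to $P$ at some point $p$. In the second case $\rk_{M/P}(K)=\rk(K\cup p)-1$.

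(2) We have $\rk(E\setminus K)=r-\rk_{M/P}(K)$. So a loose component separates $M$, or separates $M/p$ for $p\in\cl(K)\cap P$.

(3) Take two points of $Q_m$ which lie in no other prime factor.
\end{proof}

\section{Generalized Cremona maps and dualities}\label{sec:maps}

\begin{defi}
A \emph{Cremona datum} of $M$ consists of a set $J\subseteq E$ with $|J|\geq3$ and a partition of $E\setminus J$ into possibly empty sets $X_{ij}$, indexed by the two-element subsets of $J$, such that the sets $Y_{ij}=X_{ij}\cup\{i,j\}$ satisfy
\begin{equation}\label{datum}
\nu(E)\leq\sum\nu(Y_{ij}).
\end{equation}
The \emph{generalized Cremona map} $\crem_J\colon w\mapsto w^*$ is given by
\[ w^*_i=-w_i\quad(i\in J),\qquad w^*_e=w_e-w_i-w_j\quad(e\in X_{ij}).\]
\end{defi}

Inequality \eqref{datum} says that $r\geq|J|+\sum(\rk(Y_{ij})-2)$. So if we extend each $\{i,j\}$ to a basis of $Y_{ij}$, the union is a basis of $M$, and equality holds. The closures of two different sets $Y_{ij}$ and $Y_{kl}$ therefore meet in $\{i,j\}\cap\{k,l\}$, so each $Y_{ij}$ is a flat.

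The map $\crem_J$ is an involution of $\Z^E$ sending $\one$ to $-\one$. Modulo constants, $w^*|_{Y_{ij}}$ is obtained from $w|_{Y_{ij}}$ by exchanging the coordinates $i$ and $j$.

If all $Y_{ij}$ are lines, then $J$ is a Cremona basis in the sense of \cite{rw}. On $N_E$ we then have $v_i\mapsto v_{\cl(J\setminus i)}$ for $i\in J$ and $v_e\mapsto v_e$ otherwise. This is the combinatorial Cremona map of \cite{sw}, which preserves $B(M)$ for connected $M$ by \cite[Theorem 8.3]{sw}. For real arrangements, the multiplicative form of our formula appears in this case in \cite{liu}.

\begin{prop}\label{cremona}
The map $\crem_J$ is a lattice isomorphism from $B(M)$ onto $B(M^*)$ for a simple matroid $M^*$ on $E$. The same sets form a Cremona datum of $M^*$.
\end{prop}

\begin{proof}
By a theorem of Fink \cite[Theorem 6.5]{fink}, a balanced fan with positive integer weights and degree one is the Bergman fan of a loopless matroid. We compute the degree of $\crem_J(B(M))$, with all weights one. For generic $t\in\R^E$, it counts the points $w^*\in\crem_J(\tilde B(M))$ such that $w^*\geq t$, with equality exactly on a set $S$ of size $r$. The multiplicity of such a point is the index in $\Z^S$ of the projected lattice of its chamber. We choose $t$ with $t_e<t_i$ for all $e\notin J$ and $i\in J$.

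Let $M_{ij}$ be $M|Y_{ij}$ with $i$ and $j$ exchanged. Then $w^*$ attains its minimum at least twice on each circuit of $M_{ij}$. By the choice of $t$, the set $(S\cap X_{ij})\cup\{i,j\}$ is therefore independent. Since $|S|=r$, it follows that $J\subseteq S$ and that $S\cap Y_{ij}$ is a basis of $M_{ij}$. For $e\in Y_{ij}\setminus S$, the value $w_e^*$ is the minimum of $t$ on the rest of the fundamental circuit of $e$. So the inequalities $w^*_e>t_e$ hold precisely when $S\cap Y_{ij}$ is the $t$-maximal basis of $M_{ij}$. This determines $S$ and $w^*$.

Conversely, the union $S$ of these $t$-maximal bases is a basis of $M$ containing $J$. Hence $\tilde B(M)$ projects onto $\R^S$, and $\crem_J$ acts unimodularly on the coordinates in $S$, so the point $w^*$ exists. Its multiplicity is one, because the lattice of a chamber of $\tilde B(M)$ is generated by $r$ disjoint indicator vectors.

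Thus $M^*$ exists. It is simple since its fan spans the ambient space. It has rank $r$ and satisfies $M^*|Y_{ij}=M_{ij}$, which gives the last claim.
\end{proof}

\begin{example}\label{ex:seven}
Generalized Cremona maps are needed even for automorphisms. The seven linear forms
\[a,\quad b,\quad y,\quad c,\quad a+b+c,\quad a+y,\quad b+y\]
define a prime matroid $M$ of rank $4$. It has the Cremona datum $J=\{a,b,y\}$, $X_{ab}=\{c,a+b+c\}$, $X_{ay}=\{a+y\}$, $X_{by}=\{b+y\}$. Here $M^*=M$, since $\crem_J$ tropicalizes the automorphism $(a,b,y,c)\mapsto(1/a,1/b,1/y,c/(ab))$ of the arrangement complement. It sends $v_y$ to the indicator vector of a plane, so it does not come from $\Aut(M)$. But $M$ has no Cremona basis. Indeed, $c$ lies on no long line, so it would belong to this basis and be a coloop.
\end{example}

A \emph{projective geometry} is a simple matroid of rank at least $3$ whose lattice of flats is modular and whose lines are long. All its lines have $q+1$ points for some $q\geq 2$, and all its intervals of rank at least $3$ are projective geometries. A \emph{duality} is an inclusion-reversing bijection $F\mapsto F^\vee$ between the flats of two projective geometries. A hyperplane not containing a flat $F$ misses exactly $q^{\rk(F)-1}$ of its points. Hence the linear map $v_p\mapsto v_{p^\vee}$ satisfies
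\begin{equation}\label{duality}
v_F\longmapsto q^{\rk(F)-1}v_{F^\vee}\pmod{\R\one}.
\end{equation}
So a duality gives a linear isomorphism of Bergman fans which is not a lattice isomorphism. For the Fano plane this is \cite[Example 4.1]{rw}.

\section{Homeomorphisms and piecewise linear maps}\label{sec:pl}

\begin{lemma}\label{top}
A homeomorphism $\Delta(M)\to\Delta(M')$ maps cells onto cells, and so induces an isomorphism of the posets of cones. Isotopic homeomorphisms induce the same isomorphism. Two homeomorphisms inducing the same isomorphism are isotopic, after composing one of them with a reflection of the lineality space if necessary.
\end{lemma}

\begin{proof}
Extend the homeomorphism radially to $B(M)$. Every wall lies in at least three chambers, so $B(M)$ is not a topological manifold near any point of a closed wall. The open chambers are therefore the components of the manifold locus. So chambers are mapped to chambers, and this correspondence is constant under isotopy.

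Every cone $\eta$ is an intersection of chambers. Indeed, given a larger cone $\eta_1$, choose a chamber containing $\eta_1$ and a facet of it which contains $\eta$ but not $\eta_1$. The other chambers through this facet do not contain $\eta_1$. This proves the first two claims.

Now let $g$ be a homeomorphism of $\Delta(M)$ preserving every cell. The cell of the lineality space is a sphere, which is empty if $M$ is connected. All other cells are balls. Every homeomorphism of a sphere is isotopic to the identity or a reflection \cite{kirby,quinn}. A cell-preserving isotopy of a skeleton extends to $\Delta(M)$ by coning. Once $g$ is the identity on the boundary of a ball, Alexander's trick deforms it to the identity on that ball. Induction over the skeleta finishes the proof.
\end{proof}

In particular, any linear isomorphism $B(M)\to B(M')$ respects the coarse structures.

\begin{lemma}\label{canonical}
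Let $M$ and $M'$ be connected. Every isomorphism of their posets of cones is induced by a unique map $\Phi\colon B(M)\to B(M')$ which is a linear lattice isomorphism on each cone.
\end{lemma}

\begin{proof}
Each facet of a cone $\sigma$ is defined by a functional $x_a-x_b$. On a ray generator $v_F$ of $\sigma$, it has value $0$ if the ray lies in the facet and value $1$ otherwise. Since $\sigma$ is pointed, these functionals embed $\langle\sigma\rangle$ into $\R^{\{\text{facets}\}}$, and the pairs $ab$ connect the components of $M_\sigma$. Hence the lattice of $\sigma$ is identified with the integer points of the image. The images of the ray generators depend only on the poset. So the given bijection of ray generators extends to a lattice isomorphism on each cone, and these maps agree on common faces.
\end{proof}

For each cone $\eta$, the map $\Phi$ induces a map $\Phi_\eta$ of the same kind between the stars of $\eta$ and $\Phi(\eta)$.

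Let $M$ be any simple matroid, and let $f$ be a map from $\tilde B(M)$ or $B(M)$ to a vector space which is linear on each cone. Let $\tau$ be a wall with adjacent chambers $\sigma_1,\dots,\sigma_m$. Choose lattice points $u_i\in\sigma_i$ generating the lattice of $\sigma_i$ modulo $\langle\tau\rangle$. By balancing, $\sum u_i\in\langle\tau\rangle$. The \emph{defect} of $f$ at $\tau$ is
\[\delta_f(\tau)=\sum f(u_i)-f_\tau\Big(\sum u_i\Big),\]
where $f_\tau$ is the linear extension of $f|_\tau$. It does not depend on the $u_i$, and it is the weight of the tropical divisor of $f$ in the sense of \cite{ar}.

For an interval $[A,G]$ of rank $2$ with intermediate flats $X_1,\dots,X_m$, put
\[\delta_f(A,G)=\sum f(v_{X_i})-f(v_G)-(m-1)f(v_A).\]
Complete $A\subset G$ to a flag which omits only the rank of the $X_i$. If $m\geq3$, this flag determines a wall $\tau$, and $\delta_f(A,G)=\delta_f(\tau)$. Every wall arises in this way. If $m=2$, the four vectors involved lie in one chamber, so $\delta_f(A,G)=0$.

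\begin{lemma}\label{linear}
The map $f$ is the restriction of a linear map if and only if all its defects vanish.
\end{lemma}

\begin{proof}
Linear maps have no defect. Conversely, subtract a linear map on $\R^E$ to achieve $f(v_e)=0$ for all $e$. The equations $\delta_f(A,G)=0$ then give $f(v_G)=0$ for all flats $G$ by induction on the rank.
\end{proof}

\section{The rank 3 case}\label{sec:rank3}

In this section and the next, $M$ and $M'$ are simple and connected, $\Phi$ is as in Lemma \ref{canonical}, and $\delta=\delta_\Phi$.

\begin{prop}\label{rank3}
Let $r=3$. Then either $\Phi$ is linear, or it is the map $v_F\mapsto v_{F^\vee}$ for a duality of projective planes. In the second case $\delta$ is non-zero at every ray.
\end{prop}

\begin{proof}
If $M$ is not prime, $B(M)$ is the product of the fans of two lines, and $\Delta(M)$ is a complete bipartite graph. If $M$ is prime, the vertices of $\Delta(M)$ are the points and the long lines. A point is adjacent to the long lines through it, and to the points with which it forms a two-point line. This graph is not complete bipartite. Otherwise all long lines would have the same neighbors, so there would be at most one, and the graph would contain a triangle. Isomorphisms of complete bipartite graphs give linear maps, so we may assume that $M$ and $M'$ are prime. We identify their graphs.

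The balancing condition at a vertex $z$ reads $\sum_{y\sim z}v_y=\alpha(z)v_z$. Here $\alpha(z)=1$ for a long line, and $\alpha(z)=\lambda-1$ for a point on $\lambda$ long lines. The defect at $z$ is $(\alpha'(z)-\alpha(z))\Phi(v_z)$, where $\alpha'$ refers to $M'$.

Let $A$ be the set of vertices which are points in both matroids, and $D$ the set of those which are lines in both. Let $T$ consist of the remaining points of $M$, and $T'$ of the remaining points of $M'$. All neighbors of $D$ lie in $A$. Two vertices of $T$ are non-adjacent, being lines of $M'$, so they have a unique common neighbor in $T'$. The same holds with $T$ and $T'$ exchanged.

If $T\cup T'=\emptyset$, then $\alpha=\alpha'$. If $A=\emptyset$, then $D=\emptyset$ and we have a duality of projective planes, with $\alpha'-\alpha=\pm(q-1)$ everywhere. Assume that neither case occurs.

(1) Some $b\in T$ and $c\in T'$ are non-adjacent. Otherwise one of $T$, $T'$ is a singleton, say $T'=\{c\}$, and $T\subseteq c$. There are two points $a_1,a_2$ of $M$ off $c$, and they lie in $A$. In $M'$ the points $a_1$ and $c$ span a long line $b\in T$. In $M$ the point $b$ lies on no long line except $c$, so it is adjacent to $a_2$ as well. Thus $a_1,a_2$ lie on the line $b$ of $M'$ and are non-adjacent. They span a long line of $M$, which must belong to $D$. Now two lines of $M'$ share two points, a contradiction.

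(2) Let $a\in A$. It has at most one neighbor in $T'$, since two lines in $T'$ already meet in $T$. Likewise it has at most one neighbor in $T$. In fact it has one of each. Take $b,c$ as in (1). If $a$ is not adjacent to $b$, the line of $M$ through $a,b$ is a neighbor in $T'\setminus\{c\}$. Then $a$ is not adjacent to $c$, and the line of $M'$ through $a,c$ is a neighbor in $T$. The case where $a$ is not adjacent to $c$ is symmetric.

Call these neighbors $b_a\in T$ and $c_a\in T'$. They are non-adjacent, because $\{a,b_a\}$ is a line of $M$. Every other point of $T$ spans a long line with $a$, so it lies on $c_a$. Likewise $b_a$ is adjacent to all of $T'\setminus\{c_a\}$.

(3) We have $T'\neq\{c_a\}$, since otherwise all points of $M$ except $b_a$ would lie on $c_a$. Any other $c\in T'$ has exactly two neighbors in $T$, namely $b_a$ and its intersection with $c_a$. Being long, it equals $c_{a_1}$ for some $a_1\in A$, so $|T|=3$. Hence every vertex of $T'$ has exactly two neighbors in $T$, and vice versa by symmetry. So $\alpha=\alpha'=1$ on $T\cup T'\cup D$. By (2), $\alpha=\alpha'$ on $A$ as well, and $\Phi$ is linear by Lemma \ref{linear}.
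\end{proof}

For any $r\geq3$, we call a cone $\eta$ of codimension two \emph{reversed} if $\Phi_\eta$ is not linear. The defect of $\Phi_\eta$ at a wall $\tau\supset\eta$ is $\delta(\tau)$ modulo $\langle\Phi(\eta)\rangle$. The spans of the facets of a pointed cone intersect in zero, so we obtain:

\begin{corollary}\label{defect}
A facet $\eta$ of a wall $\tau$ is reversed if and only if $\delta(\tau)\notin\langle\Phi(\eta)\rangle$. In particular, $\delta(\tau)\neq0$ if and only if $\tau$ has a reversed facet. If no cone is reversed, $\Phi$ is a lattice isomorphism.
\end{corollary}

\section{Matroids of higher rank}\label{sec:higher}

\begin{thm}\label{rigid}
The map $\Phi$ is a product of maps between the fans of the prime factors of $M$ and $M'$. Each of them is a lattice isomorphism or the map $v_F\mapsto v_{F^\vee}$ of a duality.
\end{thm}

We will reduce this to the following case.

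\begin{lemma}\label{long}
If $r\geq3$ and all lines of $M$ and $M'$ are long, then $\Phi$ comes from a matroid isomorphism or a duality.
\end{lemma}

\begin{proof}
All lines of all intervals are long, so the intervals of rank at least $2$ are prime, and the coarse and fine structures agree. Thus $\Phi$ is an isomorphism of order complexes. Any two maximal flags are joined by changing one flat at a time, so $\Phi$ acts on ranks by a permutation of $\{1,\dots,r-1\}$. The link of a flag omitting exactly the ranks $i$ and $j$ is complete bipartite if and only if $|i-j|>1$. Hence the permutation is the identity or the reversal. In the second case the lattices are upper and lower semimodular, hence modular.
\end{proof}

\begin{lemma}\label{exceptional}
Let $M$ be prime, let $H$ be a hyperplane which is a projective geometry, and put $C=E\setminus H$. At most one line $L\subset H$ satisfies $\rk(L\cup C)=3$. We call such a line \emph{exceptional}.
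\end{lemma}

\begin{proof}
Two such lines $L_1,L_2$ give two different planes containing $C$. Since $|C|\geq2$, these planes meet in the line $\cl(C)$. They span a flat of rank $4$ not contained in $H$. So $L_1$ and $L_2$ are coplanar and meet in a point, which lies on $\cl(C)$. Then $C$ is loose, contradicting Lemma \ref{loose}.
\end{proof}

\begin{lemma}\label{rank4}
If $M$ and $M'$ are prime of rank $4$ and $\Phi$ is not linear, then all lines of $M$ are long.
\end{lemma}

\begin{proof}
Some ray is reversed. The star of a reversed ray is the fan of a projective plane, so the ray belongs to a point or a plane, which we also call reversed. We use Corollary \ref{defect} throughout.

(1) Suppose that $H$ is a reversed plane. Let $L\subset H$ be a non-exceptional line. Then $M/L$ is connected, so $v_L$ spans a ray. This ray is not reversed, and it spans a wall with $v_H$. Hence $\delta(\emptyset,L)\neq0$. This is also the defect of the wall containing $v_L$ and $v_G$, for any plane $G\supset L$, so the second ray of that wall is reversed. Thus either $G$ is connected and reversed, or $G=L\cup f$ for a reversed point $f$.

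Suppose that the second case occurs. Then $[f,E]$ is a projective plane having $L$ as a full line, so $H$ maps onto it, and every line through $f$ meets $H$. Since $f$ is not a coloop, one of these lines, say $f\vee p$ with $p\in H$, is long. Choose a non-exceptional line $L_1\subset H$ through $p$. The plane $L_1\vee f$ is connected, hence reversed, hence a projective plane. So the line joining $f$ to the point $L\cap L_1$ is long. This is impossible, as it lies in $L\cup f$.

So all planes containing $L$ are reversed. Consequently, every line meeting a reversed plane lies in a reversed plane. Applying this twice, we see that every point, and then every line, lies in a reversed plane. Hence all lines are long. The same argument applies to $M'$ and $\Phi^{-1}$.

(2) Now assume that $M$ has no reversed plane, and let $R\neq\emptyset$ be the set of reversed points. We claim that two points $e,f\in R$ span a long line. Otherwise $v_e$ and $v_f$ span a wall, and each is a point in the star of the other. Their images are reversed for $\Phi^{-1}$, and each is a line in the star of the other. So neither image is a point of $M'$, and both are planes. By (1), all lines of $M'$ are then long. So its coarse structure is the fine one, and no wall is spanned by two planes. This proves the claim.

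(3) Suppose that $\delta(\emptyset,L)\neq0$. For each plane $G\supset L$, the wall of the flag $L\subset G$ has components $L$, $G\setminus L$ and $E\setminus G$, and it contains $v_f$ for some $f\in R$. As $M$ has no coloop, $G\setminus L=\{f\}$. So every $f\notin L$ lies in $R$ and forms a two-point line with each point of $L$. There is at most one such line. Indeed, for two of them, points of $L_1\setminus L_2$ and $L_2\setminus L_1$ would contradict (2). Call this line $L_0$ if it exists, and choose $e\in R$ outside it.

Let $f\neq e$ be any point. The line $e\vee f$ lies in at least three planes. Choose one, $G$, which does not contain $L_0$. As $\delta(\emptyset,L)=0$ for all lines in $G$, we have
\[\delta(p,G)=\sum_{g\in G}\Phi(v_g)-\Phi(v_G)\qquad\text{for all }p\in G.\]
So $\delta(f,G)=\delta(e,G)\neq0$. The wall with components $\{f\}$, $G\setminus f$ and $E\setminus G$ therefore contains a reversed point, which must be $f$. Thus $R=E$, and all lines are long by (2).
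\end{proof}

\begin{lemma}\label{rank5}
Let $M$ be prime of rank $r\geq5$, and assume Theorem \ref{rigid} in smaller ranks. If $\Phi$ is not linear, then all lines of $M$ are long.
\end{lemma}

\begin{proof}
For an interval $[F,G]\neq[\emptyset,E]$, the fans of its prime factors are factors of the star at $v_F+v_G$. By assumption, $\Phi$ acts on each of them linearly or by a duality. In the second case we call the factor \emph{reversed}. An interval is reversed if it is its own reversed factor, and a flat $P$ is reversed if $[\emptyset,P]$ is.

Let $[F_1,G_1]$ be a subinterval of $[F,G]$. Its prime factors are identified with those of the intervals which $F_1$ and $G_1$ cut out of the prime factors $Q$ of $[F,G]$. Linear maps induce linear maps on stars, and dualities induce dualities on intervals. So the star at $v_F+v_{F_1}+v_{G_1}+v_G$ shows:
\begin{itemize}
\item[$(*)$] A prime factor of $[F_1,G_1]$ of rank at least $3$ is reversed if and only if the factor $Q$ from which it comes is reversed.
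\end{itemize}
We assume that $M$ has a two-point line and derive a contradiction.

(1) There is a reversed flat. Indeed, a reversed cone gives a reversed interval $[F,G]$ of rank $3$. If $G=E$, choose $e\in F$. By $(*)$, the interval $[e,E]$ has a reversed factor, which contains a reversed interval $[e,G_1]$ with $\rk(G_1)=4<r$. So we may assume $G\neq E$, and then $[\emptyset,G]$ has a reversed factor.

Let $k$ be the largest rank of a reversed flat. By $(*)$, every reversed interval $[F,G]$ with $G\neq E$ has rank at most $k$.

(2) Call a point $e$ \emph{full} if $[e,E]$ is reversed. Let $e$ be full, and let $G\ni e$ be a hyperplane. Then $[e,G]$ is reversed. By $(*)$, either $G$ is reversed, or $G$ has a reversed prime factor $Q_G$ of rank $r-2$ avoiding $e$. In the second case $e$ lies on at most one long line of $G$, by Lemma \ref{loose}(1).

Two hyperplanes through $e$ meet in rank $r-2\geq3$, since $[e,E]$ is modular. So if one of them is reversed, all are. Then all lines of $M$ are long, contrary to our assumption. Hence the second case always occurs. In particular, no point of a reversed flat is full.

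(3) We have $k\leq r-2$. Otherwise let $H$ be a reversed hyperplane and $C=E\setminus H$. For $p\in H$, the interval $[p,H]$ lies in a reversed factor of $[p,E]$. It equals this factor, as $p$ is not full. Since $M/p$ is connected, Lemma \ref{loose}(1) shows that $C\cup p$ spans a plane meeting $H$ in a line. So every point of $H$ lies on an exceptional line, contradicting Lemma \ref{exceptional}.

(4) Let $P$ be any reversed flat of rank $k$. Put $C=E\setminus P$ and $s=r-k\geq2$. By $(*)$ and maximality, $P$ is a prime factor of every proper flat containing it. So for $f\in C$, the set $X_f=(P\vee f)\setminus P$ is $\{f\}$ or spans a line meeting $P$. Moreover, $[f,P\vee f]$ is reversed. If $f$ is not full, this interval is a prime factor of $[f,E]$, by (1). If in addition $M/(P\vee f)$ is connected, Lemma \ref{loose}(1) gives
\begin{equation}\label{bound}
\rk\big((C\setminus X_f)\cup f\big)\leq s+1,
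\end{equation}
with equality only if the closure of this set meets $P$.

(5) No point is full. Suppose that $e$ is, and take two hyperplanes $G,G_1$ through $e$. Then $k=r-2$, and we apply (4) to $P=Q_G$. A point $f\in Q_{G_1}\setminus G$ is not full, by (2), and $e\notin X_f$. By \eqref{bound}, $C$ is covered by $X_f$ and a plane through $e$. So the image of $C$ in the projective geometry $[e,E]$ is covered by two lines. But this image contains all $q^{r-2}>2q$ points off the hyperplane $[e,G]$, and a line contains at most $q$ of them.

(6) Keep the notation of (4). If $M/P$ were disconnected, each component $K$ would lie in the proper flat $P\cup K$ and so be loose. Hence $M/P$ is connected. By Lemma \ref{loose}(3), there are $f,g\in C$ with $X_f\neq X_g$ such that $M/(P\vee f)$ and $M/(P\vee g)$ are connected.

If $X_f$ or $X_g$ is a single point, \eqref{bound} says that $C$ is loose. Otherwise put $K=C\setminus X_f$. It contains $X_g$, so $\cl(K)$ meets $P$. It also spans the connected matroid $M/P$, so $\rk(K)\geq s+1$. Applying \eqref{bound} to each element of $X_f$, we find that $C\subseteq\cl(K)$ and $\rk(C)=s+1$. Again $C$ is loose. This contradicts Lemma \ref{loose}(2).
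\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We use induction on $r$. The case $r\leq2$ is clear.

Suppose that $M$ is not prime, and write $B(M)=B_1\times B_2$ non-trivially. Consider the map $p=\Phi\circ\mathrm{pr}_1\circ\Phi^{-1}$ on $B(M')$. Let $\tau=\tau_1\times\sigma_2$ be a wall with $\sigma_2$ a chamber of $B_2$, and choose the vectors $u_i$ in $B_1$. No facet of the form $\tau_1\times\tau_2$ is reversed, because its star is a product. By Corollary \ref{defect}, the vector $\delta(\tau)$ lies in $\langle\Phi(\tau_1\times0)\rangle$, and hence so does $\sum\Phi(u_i)$. As $p$ is the identity on $\Phi(B_1)$, it has no defect at $\Phi(\tau)$. For a wall $\sigma_1\times\tau_2$ the same argument applies, since $p$ vanishes on $\Phi(B_2)$.

By Lemma \ref{linear}, $p$ is linear, so $\Phi(B_1)$ and $\Phi(B_2)$ span complementary subspaces. Therefore each is a product of fans of prime factors of $M'$, and $\Phi$ is the product of its two restrictions. We conclude by induction. If $M'$ is not prime, we argue with $\Phi^{-1}$.

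Now let both matroids be prime. For $r=3$ we apply Proposition \ref{rank3}. If $r\geq4$ and $\Phi$ is not a lattice isomorphism, then both $\Phi$ and $\Phi^{-1}$ have reversed cones. By Lemmas \ref{rank4} and \ref{rank5}, all lines of $M$ and $M'$ are long, and Lemma \ref{long} applies.
\end{proof}

\section{Lattice isomorphisms}\label{sec:lattice}

\begin{thm}\label{factor}
Every lattice isomorphism $\varphi\colon B(M)\to B(M')$ between prime matroids of rank $r$ is a composition of at most $r-2$ generalized Cremona maps and a matroid isomorphism.
\end{thm}

We identify $N_E$ with $N_{E'}$ through $\varphi$, and write $v'_S$ and $x'_p$ for the indicator vectors and coordinates on $E'$. For $p\in E'$, the ray generator $v'_p$ equals $v_{F_p}$ for a proper connected flat $F_p$ of $M$. Since $\sum v'_p=0$, every element of $E$ lies in the same number $d$ of the sets $F_p$. If $d=1$, they are singletons and $\varphi$ is a matroid isomorphism.

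For $Y\subseteq E$, let $V_Y$ be the span of the functionals $x_a-x_b$ with $a,b\in Y$. Define $V'_{Y'}$ in the same way. We call $Y$ \emph{shared} if $V_Y=V'_{Y'}$ for some $Y'\subseteq E'$. If $|Y|\geq 2$, then $\varphi$ descends to a lattice isomorphism $B(M|Y)\to B(M'|Y')$. Intersections of shared sets are shared.

\begin{lemma}\label{shared}
For every $o\in E'$, each prime factor $Q$ of $M|F_o$ is shared.
\end{lemma}

\begin{proof}
Let $\pi\colon N_E\to N_Q$ be the coordinate projection. It kills $v'_o$. The star of this ray is both $B(M|F_o)\times B(M/F_o)$ and $B(M'/o)$, and $\pi$ projects it onto one of its factors. This factor belongs to a prime factor $Q'$ of $[o,E']$ with $|Q'|=|Q|$. So $\pi(v'_L)\neq0$ for exactly $|Q|$ lines $L$ through $o$. We claim that
\begin{equation}\label{multiple}
\pi(v'_p)\in\Z_{\geq0}\,\pi(v'_L)\qquad\text{for all lines }L\ni o\text{ and all }p\in L.
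\end{equation}
As $v'_L=\sum_{p\in L}v'_p$, this implies that $Y'=\{p:\pi(v'_p)\neq0\}$ has $|Q|$ elements. Then the inclusion $V_Q\subseteq V'_{Y'}$ is an equality, as required.

For \eqref{multiple} we may assume that $L$ is long and $p\neq o$. Let $\eta$ be the smallest cone containing $v'_L$, so that $M'_\eta=M'|L\oplus M'/L$.

(1) Let $v'_S\in\eta$ with $S\neq\emptyset$. Then $S$ is a union of components of $M'_\eta$. It contains $L$, since otherwise its components would be loose components of $M'/L$. As $Q'$ is a prime flat of $[o,E']$, its points other than $L$ lie in a single component of $M'/L$. Hence $\pi(v'_S)$ is $0$ or $\pi(v'_L)$. So $\pi$ maps all lattice points of $\eta$ into $\Z_{\geq0}\,\pi(v'_L)$.

(2) Since $\pi(v'_p)=\pi(v_{F_p\cap F_o})$, it remains to show that $v_{F_p\cap F_o}\in\eta$. In the star of $\eta$, the vectors $v'_l$ with $l\in L$ generate the rays of a one-dimensional factor. In terms of $M$, this factor is a line in the simplification of a component $K$ of $M_\eta$. Its ray generators are the $v_{X_l}$, where $X_l\subset K$ consists of one parallel class of this line and everything attached to it by parallel connection. So $F_l\cap K=X_l$, and $F_l\setminus K$ is a union of components of $M_\eta$.

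The sets $X_p$ and $X_o$ are disjoint, and their ranks in $M_\eta$ add up to the rank of their union. So some basis $b$ of $M_\eta$ contains bases of both. Among the bases of $M_\eta$, it maximizes both $|b\cap F_p|$ and $|b\cap F_o|$. These maxima are $\rk(F_p)$ and $\rk(F_o)$, because each of $v'_p$ and $v'_o$ lies in a cone containing $\eta$. Submodularity gives $|b\cap F_p\cap F_o|=\rk(F_p\cap F_o)$. As $F_p\cap F_o$ is a union of components of $M_\eta$, this holds for every basis of $M_\eta$. Hence $v_{F_p\cap F_o}\in\eta$.
\end{proof}

The next identity is an analog of the classical formula for the degree of the Jacobian of a Cremona transformation.

\begin{lemma}\label{noether}
If $Y$ is shared, then $\sum_{p\in E'}\nu(F_p\cap Y)=(d-1)\nu(Y)$.
\end{lemma}

\begin{proof}
We may assume $|Y|\geq2$. For $p\notin Y'$, the set $F_p\cap Y$ is empty or equal to $Y$. Say that the latter happens $t$ times. The map $A\colon\R^{Y'}\to\R^Y$, $v'_p\mapsto v_{F_p\cap Y}$, lifts the induced lattice isomorphism and sends $\one$ to $(d-t)\one$.

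Extend the nullity to $\tilde B(M|Y)$ by $\nu(w)=\sum_e w_e-\max_b\sum_{e\in b}w_e$, where $b$ runs over the bases. This function is linear on cones, and its defect at a wall lying in $m$ chambers is $2-m$. The same holds for the function $\nu'$ of $M'|Y'$. By Lemma \ref{linear}, $\nu\circ A-\nu'$ is linear. Evaluating it at $\one=\sum v'_p$ gives
\[(d-t)\nu(Y)-\nu'(Y')=\sum_{p\in Y'}\nu(F_p\cap Y).\]
Since $M|Y$ and $M'|Y'$ have the same size and rank, the claim follows.
\end{proof}

Call $X\subseteq E$ \emph{straight} if there is a map $X\to E'$, $a\mapsto a'$, with $x_a-x_b=x'_{a'}-x'_{b'}$ for all $a,b\in X$. Call it \emph{inverted} if there is a map with $x_a-x_b=x'_{b'}-x'_{a'}$ instead. Let $\Gamma$ be the graph on $E$ whose edges are the straight pairs, and let $\Gamma'$ be the analogous graph on $E'$. Straight and inverted sets are cliques of $\Gamma$.

The edges of $\Gamma$ and $\Gamma'$ are the same functionals up to sign, so they correspond under a bijection preserving cycles. In particular, the vertex set of an edge or of a $2$-connected subgraph of $\Gamma$ is shared. The arguments below follow the pattern of Whitney's $2$-isomorphism theorem \cite{whitney}.

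\begin{lemma}\label{cover}
The graph $\Gamma$ is $2$-connected. If $Y_1,\dots,Y_k$ are shared sets such that every straight circuit of $M$ lies in one of them, then $\nu(E)\leq\sum\nu(Y_i)$.
\end{lemma}

\begin{proof}
If $d=1$, then $\Gamma$ is complete and all circuits are straight. The inequality holds because at most $\nu(Y_i)$ of the $\nu(E)$ fundamental circuits of a basis lie in $Y_i$.

Let $d\geq2$. By Lemma \ref{shared} and induction on $|E|$, both claims hold for the prime factors $Q$ of each $M|F_p$. With supermodularity we get
\[\nu(F_p)=\sum_Q\nu(Q)\leq\sum_i\sum_Q\nu(Q\cap Y_i)\leq\sum_i\nu(F_p\cap Y_i).\]
Sum over $p$, apply Lemma \ref{noether} to $E$ and to each $Y_i$, and divide by $d-1$. This proves the inequality.

By induction, each $F_p$ is connected in $\Gamma$. For a component $K$ of $\Gamma$ we therefore have $\sum_{F_p\subseteq K}v'_p=d\,v_K$. The left side is zero or primitive, so $K=E$. Finally, suppose that a cut vertex $a$ splits $\Gamma$ into parts $E_1,E_2$ with $E_1\cap E_2=\{a\}$. The inequality for the blocks of $\Gamma$ gives $\nu(E)\leq\nu(E_1)+\nu(E_2)$, that is, $r\geq\rk(E_1)+\rk(E_2)-1$. Then $M/a$ is disconnected, a contradiction.
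\end{proof}

\begin{lemma}\label{graph}
\begin{enumerate}
\item Two vertices joined by three internally disjoint paths in $\Gamma$ are adjacent.
\item Every triangle of $\Gamma$ is straight or inverted, but not both.
\item If $X$ is a maximal straight or a maximal inverted set, every component of $\Gamma-X$ has exactly two neighbors in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The corresponding edges of $\Gamma'$ form a $2$-connected graph with exactly three cycles. So it consists of three internally disjoint paths, with the same edge sets as the given ones. The signs with which the edges of one path are summed are fixed, up to a global sign, by the linear relation of a cycle containing it. Hence the difference of the end coordinates in $\Gamma$ is a difference of two coordinates in $\Gamma'$.

(2) Let $x_a-x_b=x'_{a'}-x'_{b'}$, and let $y$ be adjacent to $a$ and $b$. Then for some $y'\notin\{a',b'\}$,
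\begin{equation}\label{triangle}
x_a-x_y=x'_{a'}-x'_{y'}\qquad\text{or}\qquad x_a-x_y=x'_{y'}-x'_{b'}.
\end{equation}
These alternatives exclude each other, and they are the straight and the inverted case.

(3) We have $|X|\geq2$, and a component $K$ has at least two neighbors by $2$-connectivity. Suppose that it has three neighbors $a,b,c$. Then some $y\in K$ is joined to them by paths through $K$ which meet only in $y$. As $X$ is a clique, $y$ is adjacent to all three by (1). Let $X$ be straight, and apply \eqref{triangle} to $a,b$ and to $a,c$. Since $b'\neq c'$, the second alternative cannot hold both times. So $X\cup y$ is straight, a contradiction. For inverted $X$, replace $x'$ by $-x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
If $E$ is straight, $\varphi$ is a matroid isomorphism. Otherwise let $X\neq E$ be any maximal straight set. It has rank at least $2$. We construct a Cremona datum such that $\varphi\circ\crem_J^{-1}\colon B(M^*)\to B(M')$ has a straight set of larger rank. Since $M^*$ is again prime, the theorem follows after at most $r-2$ such steps.

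Let $K$ be a component of $\Gamma-X$, with neighbors $a,b\in X$. Let $D$ be the subgraph induced on $K\cup\{a,b\}$ with the edge $ab$ removed. As $D+ab$ is $2$-connected, the blocks $D_1,\dots,D_k$ of $D$ form a chain. Here $D_i$ joins $y_{i-1}$ to $y_i$, with $y_0=a$ and $y_k=b$.

We will find a datum with $a,b\in J$ and $X\subseteq Y_{ab}$, and an element $z\notin Y_{ab}$, such that the new coordinates satisfy
\begin{equation}\label{goal}
x^*_b-x^*_z=x'_{a'}-x'_{z'}\qquad\text{for some }z'\in E'.
\end{equation}
This suffices. The set $X$ remains straight, now with $b\mapsto a'$ and $a\mapsto b'$, so $X\cup z$ is straight by \eqref{goal}. The rank of $X$ is unchanged, and $z$ lies outside the flat $Y_{ab}$ of $M^*$.

(1) Let $k=1$. Take two internally disjoint paths from $a$ to $b$ in $D$, and a shortest path in $K$ between their interiors. With the edge $ab$ they form a subdivision of $K_4$. By Lemma \ref{graph}(1), a branch vertex $z\in K$ is adjacent to $a$ and $b$. By maximality of $X$, the triangle $\{a,b,z\}$ is inverted. Extend it to a maximal inverted set $J$, and let $X_{ij}$ be the union of the components of $\Gamma-J$ with neighbors $i$ and $j$. These sets partition $E\setminus J$ by Lemma \ref{graph}(3).

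Each $Y_{ij}$ induces an edge or a $2$-connected graph, so it is shared. A straight set is a clique with at most two elements in $J$, so it lies in some $Y_{ij}$. In particular $X\subseteq Y_{ab}$, and Lemma \ref{cover} gives \eqref{datum}. Finally, $x^*_b-x^*_z=x_z-x_b=x'_{a'}-x'_{z'}$ by \eqref{triangle}.

(2) Let $k\geq2$. In $\Gamma'$ the same blocks form a chain from $a'$ to $b'$, possibly in another order. Let $D_j$ be the first block of this chain, joining $a'$ to $z'$. A path from $a$ to $b$ in $D$ corresponds to a path from $a'$ to $b'$. Comparing their parts in $D_j$ gives
\[x_{y_{j-1}}-x_{y_j}=x'_{a'}-x'_{z'}.\]
If $j=1$, then $X\cup y_1$ would be straight. So $j\geq2$, and $y=y_{j-1}$ lies in $K$. Put $J=\{a,y,b\}$ and
\[Y_{ab}=E\setminus K,\qquad Y_{ay}=\bigcup_{i<j}V(D_i),\qquad Y_{yb}=\bigcup_{i\geq j}V(D_i).\]
The sets $E\setminus K$ and $V(D_i)$ are shared. A straight circuit meeting $K$ cannot contain both $a$ and $b$, by maximality of $X$. So it is a clique of $D$ and lies in one of the blocks. Lemma \ref{cover} and supermodularity give \eqref{datum}. Let $z\in K$ be the image of $y_j$ under the transposition of $y$ and $b$. Then $x^*_b-x^*_z=x_y-x_{y_j}$, which gives \eqref{goal}.
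\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{top}, the homeomorphism induces an isomorphism of the posets of cones, and the lineality spaces have the same dimension. Modulo these spaces, the two fans are fans of connected matroids with the same prime factors as $M$ and $M'$. Apply Lemma \ref{canonical} and Theorem \ref{rigid}. Decompose each resulting lattice isomorphism by Theorem \ref{factor}, and replace each duality by the linear map \eqref{duality}. Adding an isomorphism of the lineality spaces, we obtain a linear map inducing the given poset isomorphism. For a suitable choice on the lineality spaces, it is isotopic to the homeomorphism by Lemma \ref{top}.
\end{proof}

For prime $M$, a linear map fixing all rays of $B_c(M)$ is a positive scalar. So the maps in Theorem \ref{main} are also, up to positive scalars, all real linear isomorphisms between Bergman fans of prime matroids.

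\section{Coxeter arrangement matroids}\label{sec:cox}

\begin{corollary}\label{cor:cox}
Let $M$ be simple of rank at least $3$ and not a projective geometry. Assume that $M/F$ is connected for all flats $F$ of rank at most $2$. Then the group of isotopy classes of homeomorphisms of $\Delta(M)$ equals $\Aut(B_c(M))$, and is generated by $\Aut(M)$ and at most one combinatorial Cremona map. Every simple matroid with Bergman complex homeomorphic to $\Delta(M)$ is isomorphic to $M$.
\end{corollary}

\begin{proof}
The matroid $M$ is prime. For any Cremona datum we have $\rk(Y_{ij})+\rk(E\setminus X_{ij})=r+2$. If $\rk(Y_{ij})\geq3$, then $M/\cl\{i,j\}$ is therefore disconnected. So every Cremona datum comes from a Cremona basis, and $M^*=M$.

By Theorem \ref{main}, every homeomorphism $\Delta(M)\to\Delta(M')$ is thus isotopic to a composition of combinatorial Cremona automorphisms of $B_c(M)$ and a matroid isomorphism. Different lattice automorphisms act differently on the rays, so they are not isotopic. Finally, $\Aut(M)$ acts transitively on the Cremona bases by \cite[Corollary 6.2]{rw}. So all combinatorial Cremona maps are conjugate under $\Aut(M)$, and one of them suffices.
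\end{proof}

Let $M$ be the matroid of an irreducible finite Coxeter system of rank at least $3$. Every flat is conjugate to one spanned by simple roots, and some root involves all simple roots \cite[Section 5]{arw}. Hence for every proper flat $F$, the loopless matroid $M/F$ has a spanning circuit and is connected. Being realizable over $\R$, the matroid $M$ has a two-point line by the Sylvester--Gallai theorem, so it is not a projective geometry. Corollary \ref{cor:cox} therefore applies. It recovers the generation theorem of \cite{rw}, and shows that the groups found there account for all homeomorphisms of these Bergman complexes up to isotopy.

Example \ref{ex:seven} shows that the condition on flats of rank $2$ cannot be dropped from Corollary \ref{cor:cox}. The dualities \eqref{duality} show that projective geometries have to be excluded.

\end{document}
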